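# Rational variations on Lloyd's theme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-½ XY chain with correlated random couplings and transverse fields is known to be solvable for lorentzian disorder. We solve it, together with the chain in a random field, for every rational probability density. The averaged Green functions at real energies follow from series of elementary terms that converge faster than exponentially. For densities with one pair of double poles, including a Student law of finite variance, the density of states follows from an explicit continued fraction. Exact thermodynamics is also obtained for random couplings in a uniform field.

*PACS codes:* 75.10.-b

*Keywords:* Spin-½ XY chain; Rational disorder; Transfer operator; Continued fraction; Density of states; Thermodynamics

---

Lloyd [1] showed that averaging a one-particle Green function over lorentzian site energies amounts to giving these energies one complex value. Nishimori [2] applied this to the isotropic XY chain in a random transverse field. John and Schreiber [3] extended Lloyd's argument to correlated off-diagonal disorder. On that basis Derzhko and Richter [4] solved an XY chain with lorentzian couplings, whose field depends on the adjacent couplings with a slope $|a|\ge1$. Later extensions [5–8] keep the lorentzian law, and the range $|a|<1$ was examined in [5] only numerically.

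Few other laws have been solved on a lattice. Dyson [9] treated gamma-distributed squared hoppings. Nieuwenhuizen [10] and Barnes and Luck [11] reduced chains with laws of exponential type to linear recurrences. Recently Muminov, Bahovadinov and Shlyapnikov [12] constructed a finite-variance law of site energies that is solvable along two curves in the energy–disorder plane, and raised the problem of finding further solvable laws. For the chain of [4] with $|a|>1$ we know of no solved law other than the lorentzian.

This letter replaces that single law by all rational densities, which are dense among probability laws, at any strength of disorder. The general solution is (17)–(19). For double poles it takes the closed form (26), (27). For $a=0$, where the condition of [3,4] fails, a different argument gives (31).

The determinant technique used below is that of Ruelle [13], which Mainieri [14] and Pollicott [15] applied to Lyapunov exponents. Pollicott's convergence theorem needs positive matrices, and transfer matrices inside the spectrum are not of this kind. The new point is that Lloyd's contour integration supplies the missing contraction.

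The chain under study has the Hamiltonian

$$H=\sum_{n=1}^N\Omega_ns_n^z+\sum_{n=1}^{N-1}J_n\left(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y\right),\qquad N\to\infty, \tag{1}$$

with

$$\tfrac12J_n=t(x_n)\equiv t_0+wx_n,\qquad \Omega_n=\Omega_0+ux_{n-1}+vx_n,\qquad t_0=\tfrac12J_0 . \tag{2}$$

Here $J_0,\Omega_0$ are constants, and the $x_n$ are independent with a common rational density $p$. Two models are treated together:

$$\text{(I)}\ \ u=v=\tfrac12|a|,\ \ w=\tfrac12\operatorname{sgn}a,\ \ |a|\ge1;\qquad\text{(II)}\ \ u=1,\ \ v=w=0,\ \ t_0\ne0. \tag{3}$$

For lorentzian $p$, model I is that of [4] and model II is that of [2]. In model I with $|a|=1$ the single energy $E_*=\Omega_0-aJ_0$ is excluded below. No energy is excluded otherwise.

A rational density has no real poles and is $O(x^{-2})$ at infinity. If $F$ is holomorphic in the closed lower half-plane and grows at most logarithmically, then

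$$\int p(x)F(x)\,dx=\langle F\rangle\equiv-2\pi i\sum_{\operatorname{Im}\zeta<0}\operatorname*{Res}_{x=\zeta}\,p(x)F(x). \tag{4}$$

Thus $\langle F\rangle$ is a finite combination of values and derivatives of $F$ at the poles. It is also an integral over the boundary of a compact set $\mathcal C$ in the lower half-plane, made of small discs around these poles. We write $\langle\cdot\rangle_n$ for this operation applied to $n$ variables.

The Jordan–Wigner transformation [16] turns (1) into free fermions with a tridiagonal matrix $h$, where $h_{nn}=\Omega_n$ and $h_{n,n+1}=t(x_n)$. Let $G(z)=(z-h)^{-1}$, let $\mathcal N(E)$ be the integrated density of states, and denote disorder averages by a bar. For $\operatorname{Im}z>0$ put

$$W(z)=\lim_{N\to\infty}\frac1N\overline{\operatorname{Tr}\ln(z-h)}=\int\ln(z-E)\,d\mathcal N(E),\qquad W'(z)=\overline{G_{nn}(z)} . \tag{5}$$

The boundary values of $W$ give the density of states and, by the Thouless formula [17], the inverse localization length:

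$$\overline{\rho(E)}=-\frac{\operatorname{Im}W'(E)}{\pi},\qquad \mathcal N(E)=1-\frac{\operatorname{Im}W(E)}{\pi},\qquad \gamma(E)=\operatorname{Re}W(E)-\overline{\ln|t|}. \tag{6}$$

Set $e=z-\Omega_0$. Gaussian elimination gives $\operatorname{Tr}\ln(z-h)=\sum_n\ln d_n$ with principal logarithms, where

$$d_n=y_n-vx_n,\qquad y_{n+1}=f_{x_n}(y_n),\qquad f_x(y)=e-ux-\frac{t(x)^2}{y-vx}, \tag{7}$$

and $y_1=f_{x_0}(\infty)$. Note that $y_n$ is independent of $x_n$.

We begin by showing that the maps $f_x$ with $x\in\mathcal C$ contract a common disc, even at a real energy. Put $\alpha=t(x)/(y-vx)$. Then $f_x(y)=e-ux-2t(x)\operatorname{Re}\alpha+|\alpha|^2(y-vx)$, so

$$\operatorname{Im}f_x(y)=\operatorname{Im}e+|\alpha|^2\operatorname{Im}y-\left(u+2w\operatorname{Re}\alpha+v|\alpha|^2\right)\operatorname{Im}x . \tag{8}$$

The bracket is nonnegative because $uv\ge w^2$.

Fix a real energy $z=E$. Let $\mathbb H$ be the open upper half-plane and $\overline{\mathbb H}$ its closure on the Riemann sphere. For $\operatorname{Im}x<0$ we have $t(x)\ne0$, so $f_x$ is a Möbius map, and by (8) it sends $\overline{\mathbb H}$ into itself. In model I with $|a|>1$ the image lies in $\mathbb H$. In the other cases exactly one point $y'$ is sent to a boundary point $y''$:

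| case | $y'$ | $y''$ |
|---|---|---|
| model I, $a=\pm1$ | $-at_0$ | $e+at_0$ |
| model II | $0$ | $\infty$ |
| model II with $u\leftrightarrow v$ (needed later) | $\infty$ | $e$ |

These points do not depend on $x$. They are distinct, in the first row because $E\ne E_*$.

There is an open disc $V\subset\mathbb H$ on the sphere such that $f_x(\overline{\mathbb H})\subset\overline V$ and $f_x(\overline V)\subset V$ for all $x\in\mathcal C$. For $|a|>1$ take $V=\mathbb H$. In the other cases the discs $f_x(\overline{\mathbb H})$ touch $\partial\mathbb H$ only at $y''$, and by compactness they all lie in one closed disc of this kind. Let $V$ be a strictly larger disc touching $\partial\mathbb H$ only at $y''$. Since $y'\notin\overline V$, the set $f_x(\overline V)$ avoids $y''$ and therefore lies in $V$.

Shrinking $V$ slightly gives an ordinary disc $U$ with

$$\overline U\subset\mathbb H,\qquad f_x(\overline U)\subset U,\qquad f_xf_{x'}(\overline{\mathbb H})\subset U\qquad(x,x'\in\mathcal C). \tag{9}$$

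These inclusions persist for complex $z$ near $E$.

On the Hardy space $H^2(U)$ define

$$\mathcal L_\theta F(y)=\left\langle(y-vx)^\theta F(f_x(y))\right\rangle,\qquad \mathcal L=\mathcal L_0 . \tag{10}$$

Let $Y$ be an affine coordinate that maps $U$ onto the unit disc, so that the powers $Y^k$ form an orthonormal basis. By (9), $\|\mathcal L_\theta Y^k\|\le C\delta^k$ with $\delta<1$, uniformly for $|\theta|\le1$ and $z$ near $E$. Hence $\mathcal L_\theta$ is of trace class. Hadamard's inequality for its principal minors gives

$$D(\lambda,\theta)\equiv\det(1-\lambda\mathcal L_\theta)=\sum_{n\ge0}D_n(\theta)\lambda^n,\qquad |D_n(\theta)|\le\frac{C^n\delta^{n(n-1)/2}}{\prod_{j=1}^n(1-\delta^j)} . \tag{11}$$

The traces can be computed. If $\phi(\overline U)\subset U$, the operator $F\mapsto g\cdot F\circ\phi$ has, in the coordinate $Y$, the trace

$$\sum_{k\ge0}\oint\frac{g\,\phi^k}{Y^{k+1}}\frac{dY}{2\pi i}=\oint\frac{g}{Y-\phi}\frac{dY}{2\pi i}.$$

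This equals $g/(1-\phi')$ at the unique fixed point of $\phi$ in $U$, where $|\phi'|<1$.

Take $\phi=f_{x_n}\cdots f_{x_1}$, and let $y_1,\dots,y_n$ be the orbit of its fixed point. The matrix

$$T(x)=\begin{pmatrix}e-ux&\ -vx(e-ux)-t(x)^2\\ 1&-vx\end{pmatrix} \tag{12}$$

has determinant $t(x)^2$ and sends the column $(y,1)$ to $(y-vx)(f_x(y),1)$. So $\Lambda_+=\prod_j(y_j-vx_j)$ is an eigenvalue of $T(x_n)\cdots T(x_1)$, with eigenvector $(y_1,1)$. If $\Lambda_-$ is the other eigenvalue, then $\phi'(y_1)=\Lambda_-/\Lambda_+$, and thus $|\Lambda_+|>|\Lambda_-|$. With $\ln\Lambda_+\equiv\sum_j\ln(y_j-vx_j)$ we get $\operatorname{Tr}\mathcal L_\theta^n=I_n+\theta K_n+O(\theta^2)$, where

$$I_n=\left\langle\frac{\Lambda_+}{\Lambda_+-\Lambda_-}\right\rangle_n,\qquad K_n=\left\langle\frac{\Lambda_+\ln\Lambda_+}{\Lambda_+-\Lambda_-}\right\rangle_n . \tag{13}$$

By (4), these are finite sums of elementary functions of $E$.

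Next we show that $1$ is an algebraically simple eigenvalue of $\mathcal L$, and that the rest of the spectrum lies strictly inside the unit circle. Clearly $\mathcal L1=1$. By the last inclusion in (9), each $\mathcal L^2F$ extends holomorphically to a neighbourhood of $\overline{\mathbb H}$. The same is then true of every generalized eigenfunction with nonzero eigenvalue. For such functions (4) gives

$$\mathcal LF(y)=\int p(x)F(f_x(y))\,dx , \tag{14}$$

first for $y\in\mathbb H$ and then, by dominated convergence, on $\overline{\mathbb H}$. So $\mathcal L$ does not increase $\max_{\overline{\mathbb H}}|F|$. This excludes eigenvalues outside the unit circle and Jordan blocks on it.

Suppose that $\mathcal LF=\nu F$ with $|\nu|=1$ and $F$ nonconstant. All maxima of $|F|$ lie on $\partial\mathbb H$. If $y$ is one of them, (14) forces $F(f_x(y))=\nu F(y)$ for almost all real $x$. Since $F$ is nonconstant, the rational function $x\mapsto f_x(y)$ must be constant, and its value is again a maximum of $|F|$.

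Now take $\operatorname{Im}x<0$. For $|a|>1$ this value lies in $\mathbb H$, a contradiction. In the other cases every maximum must equal $y'$, while $y''$ is also a maximum. This contradicts $y'\ne y''$.

The spectral property just proved persists for $z$ near $E$. There is therefore a bounded linear functional $\mu$, analytic in $z$, such that

$$\mathcal L^nF\to\mu(F)\ \text{ in }H^2(U),\qquad \mu(\mathcal LF)=\mu(F),\qquad\mu(1)=1 . \tag{15}$$

Simplicity of the eigenvalue also gives $\partial_\lambda D(1,0)\ne0$.

To connect $\mu$ with the random chain, take $z$ near $E$ with $\eta=\operatorname{Im}z>0$ so small that $\operatorname{Im}y>\eta$ on $\overline U$. By (8), every $f_x$ with $\operatorname{Im}x\le0$ preserves the half-plane $\operatorname{Im}y\ge\eta$. In that half-plane $|f_x(y)|\le|e|+u|x|+|t(x)|^2/\eta$.

Let $F$ be holomorphic in this half-plane, with at most logarithmic growth. Then (4) applies to each variable in (7) in turn, and (9), (15) give

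$$\overline{F(y_n)}=\left\langle(\mathcal L^{n-2}F)\big(f_{x_1}f_{x_0}(\infty)\big)\right\rangle_2\longrightarrow\mu(F).$$

Choose $F=\ell$, where $\ell(y)=\langle\ln(y-vx)\rangle$. Since $\overline{\ln d_n}=\overline{\ell(y_n)}$, we obtain

$$W(z)=\mu(\ell). \tag{16}$$

This continues $W$ analytically through $E$.

Let $\nu(\theta)$ be the eigenvalue of $\mathcal L_\theta$ with $\nu(0)=1$. First-order perturbation theory gives $\nu'(0)=\mu(\ell)$. Differentiating $D(1/\nu(\theta),\theta)=0$ then gives $W=\partial_\theta D/\partial_\lambda D$ at $(1,0)$. The coefficients of $D$ follow from $\ln D=-\sum_n\lambda^n\operatorname{Tr}\mathcal L_\theta^n/n$. This proves the main result.

*For every rational density, in both models, $W$ is analytic at every real energy (other than $E_*$ when $|a|=1$), and*

$$\boxed{\,W(E)=-\frac{\sum_{n\ge1}C_n}{\sum_{n\ge1}nD_n}\,} \tag{17}$$

*where, with $I_n$ and $K_n$ from (13),*

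$$D_0=1,\qquad D_n=-\frac1n\sum_{j=1}^nI_jD_{n-j},\qquad C_n=\sum_{j=1}^n\frac{K_j}{j}D_{n-j}. \tag{18}$$

*The denominator does not vanish. Cutting both sums at order $n$ changes $W$ and $W'$ by $O(\exp(-\mathrm{const}\cdot n^2))$, locally uniformly in $E$.*

The error bound follows from (11) and Cauchy's estimates in $\theta$ and $z$. The same argument with the weight $\exp(\theta F(y))$ in (10) computes $\mu(F)$ for any $F$ holomorphic near $\overline U$. One only replaces $\ln\Lambda_+$ in $K_n$ by $\sum_jF(y_j)$.

This also yields the off-diagonal Green functions. Let a tilde denote the mirror-image recursion, in which $u\leftrightarrow v$. Elimination from both ends of the chain gives

$$G_{m,m+n}=\frac1{y_{m+n}+\tilde y_{m+n}-e}\prod_{j=m}^{m+n-1}\frac{t(x_j)}{d_j}.$$

The variables $y_m$, $\tilde y_{m+n}$ and $x_m,\dots,x_{m+n-1}$ are independent. Averaging as before and sending both ends to infinity, we find

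$$\overline{G_{m,m+n}(E)}=(\mu\otimes\tilde\mu)\,\mathcal M^n\frac1{y+\tilde y-e},\qquad \mathcal MF(y)=\left\langle\frac{t(x)}{y-vx}F(f_x(y))\right\rangle . \tag{19}$$

The passage to real $E$ is allowed because $\operatorname{Im}(y+\tilde y)>0$ on the two closed discs. These are the retarded functions, and the advanced ones are their complex conjugates.

The solution becomes much more compact for the densities

$$p(x)=\frac1\pi\left[\frac{\Gamma}{x^2+\Gamma^2}+\operatorname{Re}\frac{ic}{(x+i\Gamma)^2}\right],\qquad c\in\mathbb C,\quad|c|\le\Gamma . \tag{20}$$

Here $\langle F\rangle=F(\zeta)+cF'(\zeta)$ with $\zeta=-i\Gamma$. The value $c=0$ is the lorentzian. The value $c=i\Gamma$ is the Student law $p=2\Gamma^3/[\pi(x^2+\Gamma^2)^2]$, whose variance is $\Gamma^2$. The family also contains skew and bimodal laws.

Put $t=t(\zeta)$ and $X=e-(u+v)\zeta$. Let $\Lambda$ be the root of $\Lambda^2-X\Lambda+t^2=0$ of larger modulus, which is the dominant eigenvalue of $T(\zeta)$. Define

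$$\begin{gathered}r=t/\Lambda,\qquad q=r^2,\qquad R=\Lambda(1-q)=\sqrt{X^2-4t^2},\qquad\varepsilon=c/R,\\ A=u+2wr+vq,\qquad\tilde A=v+2wr+uq,\qquad S=u+v+2wr,\\ B=2(u+v)q+2wr(1+q),\qquad g=\varepsilon^2A\tilde A,\qquad b_k=1-q^k-\varepsilon kq^{k-1}B.\end{gathered} \tag{21}$$

We have $0<|q|<1$. Also $A\tilde A\ne0$: this is evident in model II, and in model I the equation $A=0$ reads $r+1/r=-2/a$, which forces $|r|=1$.

As in [10,11], we use the coordinate that linearizes the Möbius map. With $d=y-v\zeta$ put $\xi=(d-\Lambda)/(d-q\Lambda)$, so that $f_\zeta$ acts as $\xi\mapsto q\xi$. The repelling fixed point of $f_\zeta$ and the point $\infty$ lie outside $\overline U$. So $\xi(\overline U)$ is a bounded disc that contains $0$, omits $1$, and is mapped into itself by $\xi\mapsto q\xi$. Moreover,

$$d=\Lambda\frac{1-q\xi}{1-\xi},\qquad\frac{d\xi}{dy}=\frac{(1-\xi)^2}{R},\qquad\partial_xf_x\big|_{x=\zeta}=-\left(u+\frac{2wt}{d}+\frac{vt^2}{d^2}\right).$$

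The chain rule now gives

$$\begin{gathered}\mathcal LF(\xi)=F(q\xi)-\varepsilon\,\Pi(\xi)F'(q\xi),\\ \Pi(\xi)=u(1-q\xi)^2+2wr(1-\xi)(1-q\xi)+vq(1-\xi)^2=A-B\xi+q\tilde A\xi^2 .\end{gathered} \tag{22}$$

We shall use twice the identity

$$\frac{\varepsilon\Pi(\xi)}{1-q\xi}+\frac{cv}{d}=\varepsilon(S-\tilde A\xi). \tag{23}$$

Here $\ell=\ln d-cv/d$. For $F=\ln(1-\xi)$, equations (22) and (23) give $\ell-(\mathcal LF-F)=\ln\Lambda-\varepsilon S+\varepsilon\tilde A\xi$. With $\mu_k=\mu(\xi^k)$, it follows from (15) and (16) that

$$W=\ln\Lambda-\varepsilon S+\varepsilon\tilde A\mu_1 .$$

Invariance of $\mu$, applied to $F=\xi^k$, gives

$$b_k\mu_k+\varepsilon kq^{k-1}\left(A\mu_{k-1}+q\tilde A\mu_{k+1}\right)=0,\qquad k\ge1,\qquad\mu_0=1 . \tag{24}$$

Since $\mu$ is bounded, $|\mu_k|\le C\sigma^k$ for some $\sigma>0$.

Let $\Delta_k$ be the determinant of the tridiagonal matrix of (24), restricted to indices $\ge k$. The entries of this matrix differ from those of the identity by an absolutely summable array. So $\Delta_k$ is the limit of its finite sections, $\Delta_k\to1$, and

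$$\Delta_k=b_k\Delta_{k+1}-k(k+1)gq^{2k}\Delta_{k+2}.$$

Consequently $(-\varepsilon A)^kk!\,q^{k(k-1)/2}\Delta_{k+1}$ solves the recurrence in (24).

For $c\ne0$ it is the only exponentially bounded solution, up to a factor. Indeed, suppose that such a solution vanishes at a large index $k_0$. Since $kq^k\to0$ and $b_k\to1$, the recurrence bounds $\sup_{k>k_0}|\mu_k|\sigma^{-k}$ by half of itself. So the solution vanishes for $k\ge k_0$, and then for all $k$ because $\varepsilon qA\neq0$. The condition $\mu_0=1$ thus forces $\Delta_1\ne0$ and

$$\mu_k=(-\varepsilon A)^kk!\,q^{k(k-1)/2}\,\Delta_{k+1}/\Delta_1 . \tag{25}$$

This holds trivially for $c=0$ as well. The ratios of the finite sections of $\Delta_2$ and $\Delta_1$ are the convergents of a continued fraction. *For the densities (20) we therefore have the convergent representation*

$$\boxed{\,W(E)=\ln\Lambda-\varepsilon S-\cfrac{g}{b_1-\cfrac{1\cdot2\,gq^2}{b_2-\cfrac{2\cdot3\,gq^4}{b_3-\cfrac{3\cdot4\,gq^6}{b_4-\cdots}}}}\,} \tag{26}$$

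Formula (19) simplifies too. With $F_k(\xi)=(1-\xi)\xi^k$,

$$\frac1{y+\tilde y-e}=\frac{(1-\xi)(1-\tilde\xi)}{R(1-\xi\tilde\xi)}=\frac1R\sum_{k\ge0}F_k(\xi)F_k(\tilde\xi).$$

This series may be used term by term, because $\mu=\mu\circ\mathcal L^j$ and, for large $j$, $\mathcal L^jF$ depends only on $F$ in a small neighbourhood of $\xi=0$. Put $\psi_k^{(n)}=\mu(\mathcal M^nF_k)$, and compute $\mathcal MF_k$ from (22) and (23). The outcome is

$$\begin{gathered}\overline{G_{m,m+n}(E)}=\frac1R\sum_{k\ge0}\psi_k^{(n)}(\tilde\mu_k-\tilde\mu_{k+1}),\qquad\psi_k^{(0)}=\mu_k-\mu_{k+1},\\ \frac{\psi_k^{(n+1)}}{r}=\Big[q^k\Big(1+\frac{cw}t+\varepsilon S\Big)+\varepsilon kq^{k-1}B\Big]\psi_k^{(n)}-\varepsilon kq^{k-1}A\,\psi_{k-1}^{(n)}-\varepsilon(k+1)q^k\tilde A\,\psi_{k+1}^{(n)},\end{gathered} \tag{27}$$

where $\tilde\mu_k$ is (25) with $A$ replaced by $\tilde A$.

We turn to $a=0$. The field is now uniform, $\Omega_n=\Omega_0$, and the $t_n=J_n/2$ are independent with a rational density. The Green function has poles in both half-planes of $t_n$, so (4) cannot be applied to it. It can still be applied to $\exp(-ikt_n)$ for $k\ge0$, and yields an exponential polynomial in $k$. Hence, for some $M$,

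$$\overline{\cos kt_n}=\sum_{l\ge0}\frac{m_lk^l}{l!}\quad(k\ge0),\qquad|m_l|\le M^l . \tag{28}$$

For lorentzian $J_n$ with centre $J_0$ and width $\Gamma$, $m_l=\operatorname{Re}[(iJ_0-\Gamma)/2]^l$.

Take $z=\Omega_0+i\omega$ with $\omega>4M$, and write $d_n=i\omega/\sigma_n^2$. Then $\sigma_1=1$ and $\sigma_{n+1}=(1+t_n^2\sigma_n^2/\omega^2)^{-1/2}\in(0,1]$.

The function $(1+y^2)^{-k/2}$ is the characteristic function of $Z_k=\sqrt{2\chi}\,Z$, where $Z$ is standard normal and $\chi$ is an independent gamma variable of shape $k/2$. By the duplication formula, the mean of $|Z_k|^l$ is $l!\binom{(k+l)/2-1}{l/2}$, with binomials defined through the gamma function. We also have $\ln(1+y^2)=2\int_0^\infty(1-\cos ky)\exp(-k)\,dk/k$. Inserting (28) in these two representations gives

$$\overline{\sigma_{n+1}^k}=1+\sum_{l\ge1}\binom{\frac{k+l}2-1}{\frac l2}\frac{m_l}{\omega^l}\,\overline{\sigma_n^l},\qquad\overline{\ln\frac{d_{n+1}}{i\omega}}=-\sum_{l\ge1}\frac2l\,\frac{m_l}{\omega^l}\,\overline{\sigma_n^l}. \tag{29}$$

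Define the finite sums over ordered tuples of positive integers

$$\Phi_n=\sum_{j=1}^n\ \sum_{l_1+\dots+l_j=n}\frac2{l_1}\prod_{i=1}^jm_{l_i}\prod_{i=1}^{j-1}\binom{\frac{l_i+l_{i+1}}2-1}{\frac{l_{i+1}}2}. \tag{30}$$

Iteration of (29) shows that $\overline{\ln(d_{N+1}/i\omega)}$ is the part of $-\sum_n\Phi_n\omega^{-n}$ with $j\le N$. Each binomial in (30) is at most $2^{(l_i+l_{i+1})/2}$, and there are $2^{n-1}$ tuples. So the absolute values of the terms of $\Phi_n$ add up to at most $(4M)^n$. This justifies the interchanges and the limit $N\to\infty$, and

$$W=\ln(i\omega)-\sum_{n\ge1}\Phi_n\omega^{-n}.$$

By (5), $\partial_\omega W$ is the Laplace transform of $\varphi(\tau)=\int\exp[-i(E-\Omega_0)\tau]\,d\mathcal N(E)$. Uniqueness of the Laplace transform gives the last result. *For $a=0$ and every rational density,*

$$\varphi(\tau)=1+\sum_{n\ge1}\frac{\Phi_n\,\tau^n}{(n-1)!}\qquad\text{for all }\tau\ge0 . \tag{31}$$

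If all odd $m_l$ vanish, (30) is the classical count of weighted lattice paths [18]. The heavy tails enter through the half-integer binomials. For example, $\Phi_1=2m_1$ and $\Phi_2=m_2+4m_1^2/\pi$.

The thermodynamics is now fixed. The entropy and transverse magnetization per site are

$$\overline s=\int\left[\ln\Big(2\cosh\frac{\beta E}2\Big)-\frac{\beta E}2\tanh\frac{\beta E}2\right]d\mathcal N,\qquad\overline{m_z}=-\frac12\int\tanh\frac{\beta E}2\,d\mathcal N . \tag{32}$$

The specific heat is $-\beta\,\partial_\beta\overline s$ and the susceptibility is $\partial\overline{m_z}/\partial\Omega_0$. In models I and II one inserts (6) with (17) or (26). In particular, the ground-state magnetization needs no integration: $\overline{m_z}=\frac12-\operatorname{Im}W(0)/\pi$.

For $a=0$, the representation $\tanh(\beta E/2)=(2/\beta)\int_0^\infty\sin(E\tau)/\sinh(\pi\tau/\beta)\,d\tau$ turns (32) into

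$$\overline{m_z}=-\int_0^\infty\frac{\varphi(\tau)\sin\Omega_0\tau}{\beta\sinh(\pi\tau/\beta)}\,d\tau,\qquad\overline s=\ln2-\beta^2\int_0^\infty\frac{1-\varphi(\tau)\cos\Omega_0\tau}{\tau}\,\partial_\beta\frac1{\beta\sinh(\pi\tau/\beta)}\,d\tau . \tag{33}$$

Two special cases connect these formulas with known results. For $c=0$, (26) and (27) reduce to $W=\ln\Lambda$ and $\overline{G_{m,m+n}}=r^n/R$. In model I we have $X=E-\Omega_0+i|a|\Gamma$ and $2t=J_0-i\Gamma\operatorname{sgn}a$. This is the solution of [4], up to a factor $(-1)^n$ that amounts to a choice of sign for the hopping. The averaged free energy of that model is infinite, because its density of states has $E^{-2}$ tails. For the Student law it is finite.

The second case tests the continued fraction beyond its first level. Take model II with the Student law, $t_0=1$, $E=\Omega_0$ and $\Gamma=2\sinh\kappa$. Then

$$\Lambda=i\exp\kappa,\qquad q=-\exp(-2\kappa),\qquad\varepsilon=\tanh\kappa,\qquad g=\varepsilon^2q,\qquad b_k=1-q^k(1+2k\varepsilon)>0 .$$

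As $\kappa\to0$, $b_k\to2$ for odd $k$ and $b_k\sim2k^2\kappa^2$ for even $k$. Since $g<0$, the fraction has positive elements and lies between consecutive convergents. The limit can therefore be taken level by level:

$$\lim_{\Gamma\to0}\frac{\gamma}{\Gamma^2}=\cfrac{1/4}{2+\cfrac{1\cdot2}{8+\cfrac{2\cdot3}{2+\cfrac{3\cdot4}{32+\cfrac{4\cdot5}{2+\cdots}}}}}. \tag{34}$$

The fourth and fifth convergents place this number between $25/219=0.114155\ldots$ and $85/744=0.114247\ldots$. Ordinary perturbation theory would give $1/8$. The known anomalous band-centre value [19,20] is $0.11424$, in agreement with (34).

The solved chains also approximate every other chain of the form (2), (3). Let $P$ and $P'$ be any two distribution functions for the $x_n$. Each $x_n$ enters $h$ through a positive semidefinite matrix of rank at most two. So the number of eigenvalues below $E$ is monotone in $x_n$ and varies by at most two. Changing the law of one variable at a time gives

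$$\sup_E|\mathcal N_P(E)-\mathcal N_{P'}(E)|\le2\sup_x|P(x)-P'(x)| . \tag{35}$$

Every continuous $P$ is a uniform limit of finite mixtures of lorentzian laws, and these have rational densities. The integrands in (32) have total variation independent of $\beta$. The entropy and magnetization for any continuous law are therefore limits of the exact expressions above, uniformly in temperature and field.

In conclusion, the solvability of the correlated XY chain is not special to the lorentzian law. Every rational density leads to (17)–(19). The solution of [4] is the case of one simple pole in the lower half-plane, and a double pole gives the continued fraction (26). The same formulas solve the one-dimensional Anderson model with these laws over the whole energy–disorder plane.

Some questions remain open. The range $0<|a|<1$ is reached by neither argument. For $a=0$ we have obtained the Fourier transform of the density of states, which suffices for thermodynamics, but no pointwise formula like (17). Averaged spin correlation functions involve products of retarded and advanced Green functions, to which (4) does not apply, and they have not been computed here.
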